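\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\tl}{tl}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathbb{I}}

\title{When Quantum Approximate Markov Networks are Thermal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kato and Brand\~ao showed that a state of a spin chain with small conditional
mutual information is close to a local Gibbs state, and asked whether this
holds in higher dimensions. We extend their theorem to all graphs and all
dimensions, with matching lower bounds. On any graph, interactions among
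$\tw+1$ sites suffice, where $\tw$ is the treewidth, and $\tw$ sites do not.
On a lattice of $n$ sites in dimension $D\ge2$, the worst-case relative entropy
between a Markov network and the Gibbs states of range $r$ is $\Theta(n/r)$.
It becomes $\Theta(n/r^2)$ if distant regions are also uncorrelated.

The exponential accuracy available on a chain is therefore lost. We construct
uniformly positive states that have finite Markov length and no correlations
beyond distance two, yet are asymptotically orthogonal to every quasi-local
Gibbs state. This disproves the converse of the recently established global
Markov property of thermal states. Finally, we find the decay that restores the
converse. A uniformly positive state is a quasi-local Gibbs state if its
conditional mutual information across a buffer of width $\ell$ is
$O(e^{-a\ell^D})$ for a large constant $a$, and need not be one if $a$ is small.
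\end{abstract}

\section{Introduction}

Random variables placed on the vertices of a graph form a Markov network if
every set of vertices that cuts the graph also screens off the correlations
across the cut. The amount of correlation between $A$ and $C$ that a region $B$
fails to screen is the conditional mutual information (CMI)
\[
I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC).
\]
Reading $S$ as the von Neumann entropy extends the definition to quantum
states. A small CMI then guarantees that $A$ can be rebuilt from $B$ without
access to $C$~\cite{FR}.

In many-body systems screening is rarely exact, and it may need a thick buffer.
We call a state $\rho$ on the vertex set $\Lambda$ of a graph an
\emph{$(\ell,\eps)$-Markov network} if
\[
I(A:C|B)_\rho\le\eps\quad\text{for every partition }\Lambda=ABC
\text{ with }\dist(A,C)>\ell .
\]
Exact Markov networks are the case $(1,0)$. A family of states has
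\emph{finite Markov length} if, for all partitions with $\dist(A,C)$ above a
fixed constant,
\begin{equation}\label{eq:length}
I(A:C|B)_\rho\le K\min(|\partial A|,|\partial C|)\,e^{-\dist(A,C)/\xi},
\end{equation}
with $K$ and $\xi$ independent of the system size. Conditions of this kind are
used to define phases of mixed states~\cite{SH}. This paper determines to what
extent they force a state to be thermal.

\subsection{The two directions of the Hammersley--Clifford theorem}

A strictly positive distribution is a Markov network exactly when it is a Gibbs
distribution with interactions on the cliques of the graph~\cite{HC}. Versions
for exact quantum Markov networks were given in Refs.~\cite{LP,BP}. Kato and
Brand\~ao~\cite{KB} proved an approximate version on open chains. They showed
that local Gibbs states have small CMI. They also showed that a chain of $m$
blocks with CMI at most $\eps$ is within relative entropy $m\eps$ of a
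nearest-neighbor Gibbs state. They left both directions open in higher
dimensions.

The direction from Gibbs to Markov is now settled. After progress in
Refs.~\cite{Kuw,CR,Yang}, Nishikawa and Kuwahara~\cite{NK} proved
Eq.~\eqref{eq:length} for short-range Hamiltonians on any graph and at any
positive temperature. They report independent proofs by Kim~\cite{Kim} and by
Yang.

Much less is known in the direction from Markov to Gibbs. Ref.~\cite{NK} asks
whether every state with finite Markov length is close to the Gibbs state of a
quasi-local Hamiltonian, and identifies this as the missing half of the quantum
Hammersley--Clifford theorem. Even for a ring, Ref.~\cite{KB} needs an extra
hypothesis. One possible hypothesis is that the marginals of the state are also
Markov~\cite{BK}, but thermal states need not have this property.

Several classical obstructions are known. Markov distributions with zeros need
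not factorize over cliques~\cite{Mou}, even as limits~\cite{Lau,GMS}. Hard
constraints can prevent an exact shift-invariant Gibbs
representation~\cite{CM}, and local transformations can destroy the Gibbs
property~\cite{vEFS}. The question here is quantitative. It allows an
approximation error, noncommuting interactions, and a range that grows with the
system. We answer it with upper and lower bounds of the same order.

\medskip
\noindent\textbf{Notation:}
There are $n=|\Lambda|$ sites, each of dimension $d$. Logarithms are natural,
and $S(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$. We identify probability
distributions with diagonal states. The boundary $\partial A$ consists of the
sites of $A$ at distance one from $\Lambda\setminus A$. A state is
\emph{$(\ell,\eps)$-clustering} if $I(A:C)\le\eps$ whenever $\dist(A,C)>\ell$.
The \emph{lattice} is $\{1,\dots,L\}^D$ with the distance given by the maximum
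norm.

For $H=\sum_Xh_X$, with $h_X$ Hermitian and supported on $X$, let
$\gamma_H=e^{-H}/\tr e^{-H}$. The temperature is absorbed into $H$. We write
\[
\Delta_r(\rho)=\inf_{H:\ \diam X\le r}S(\rho\|\gamma_H),\qquad
\Delta^{(k)}(\rho)=\inf_{H:\ |X|\le k}S(\rho\|\gamma_H)
\]
for the distances to the Gibbs states of range $r$ and to the $k$-body Gibbs
states. Neither infimum restricts the norms $\|h_X\|$.

\section{Results}

The constructions of Hamiltonians are given in Section~\ref{sec:upper}, and the
lower bounds are proved in Section~\ref{sec:lower}.

\subsection{Approximate Markov networks on arbitrary graphs}

A \emph{tree decomposition} of a graph $G$ is a tree whose nodes are sets of
vertices, called bags. Every edge must lie in a bag, and the bags containing
any given vertex must form a nonempty subtree. The \emph{treewidth} $\tw(G)$ is
the least possible size of the largest bag, minus one. The \emph{tree-length}
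$\tl(G)$ is the least possible value of the largest diameter of a bag, measured
in $G$. Each optimum is attained with at most $n$ bags.

\begin{theorem}\label{thm:graph}
Let $G$ be a connected graph.
\begin{itemize}
\item[(i)] Let $\rho$ be a $(1,\eps)$-Markov network on $G$ with $\eps>0$, and
let $X_1,\dots,X_m$ be the bags of a tree decomposition. There is
$H=\sum_jh_{X_j}$ with
\[
S(\rho\|\gamma_H)\le m\eps,\qquad
\|h_{X_j}\|\le|X_j|\log d+\tfrac12\log(1+m/\eps).
\]
In particular, $\Delta^{(\tw(G)+1)}(\rho)\le n\eps$ and
$\Delta_{\tl(G)}(\rho)\le n\eps$.
\item[(ii)] There is an exact Markov network on $G$, with $d$ depending on $G$,
for which $\Delta^{(\tw(G))}\ge\log2$.
\item[(iii)] There is an exact Markov network on $G$, with $d=4$, for which
$\Delta_r\ge\log2$ whenever $0\le r<(\tl(G)-2)/3$.
\end{itemize}
\end{theorem}

Part (i) uses only the cuts defined by the edges of the tree. On a path it
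gives Theorem~1 of Ref.~\cite{KB}, together with a bound on the interaction
strength that is absent there. Parts (ii) and (iii) show that the extension is
optimal on \emph{every} graph: exactly in the number of interacting sites, and
up to constants in the range. Thus a family of graphs admits such a theorem
with bounded range if and only if its tree-length is bounded.

\subsection{The optimal accuracy on lattices}

In dimension $D\ge2$ the tree-length grows in proportion to $L$. A Hamiltonian
of shorter range must then make an error, whose size is as follows.

\begin{theorem}\label{thm:rate}
Consider the lattice with $D\ge2$.
\begin{itemize}
\item[(i)] If $\rho$ is an $(\ell,\eps)$-Markov network and $r\ge5\ell$, with
$r,\ell$ positive integers, then
\[
\Delta_r(\rho)\le 8D\,\frac{\ell}{r}\,n\log d+n\eps .
\]
\item[(ii)] If $\rho$ is also $(\ell,\eps)$-clustering, then
\[
\Delta_r(\rho)\le 15D(D-1)\,\frac{\ell^2}{r^2}\,n\log d+n\eps .
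\]
\item[(iii)] For each integer $1\le r\le L/6$ there is an exact Markov network
of qubits with $\Delta_r\ge n/(100r)$. There is also a pure state of qubits,
$(2,0)$-Markov and $(2,0)$-clustering, with $\Delta_r\ge n/(300r^2)$.
\end{itemize}
\end{theorem}

A pure state has $I(A:C|B)=I(A:C)$, so (ii) applies to all pure Markov
networks. The dependence on $\ell$ is also sharp. Indeed, placing independent
copies of the states in (iii) on the cosets of $s\mathbb Z^D$ multiplies both
$\ell$ and $r$ by $s$.

\subsection{Finite Markov length does not imply thermality}

The states in Theorem~\ref{thm:rate}(iii) do not have full rank, whereas the
classical theorem assumes positivity. Call $\rho$ \emph{$\lambda$-positive} if
$\rho_X\ge\lambda^{|X|}\Id$ for every $X\subseteq\Lambda$. One might hope to
obtain the converse by assuming positivity, by allowing interactions with
tails, or by asking only for closeness in trace norm. The next theorem excludes
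all three remedies together. Define
\[
J(H)=\max_i\sum_{X\ni i}|X|^2\,\|h_X\| .
\]

\begin{theorem}\label{thm:no}
For each $D\ge2$ there is a constant $K$ with the following property. For every
odd $w$ with $3\le w\le L/2$, there is a $10^{-6}$-positive,
$(2,0)$-clustering state $\rho$ of qubits on the lattice such that
\begin{equation}\label{eq:nocmi}
I(A:C|B)_\rho\le K\min(|\partial A|,|\partial C|)\,e^{-\dist(A,C)/5}
\end{equation}
for all partitions with $\dist(A,C)\ge4$, and
$\Delta^{(w-1)}(\rho)\ge n/(32w^2)$. Moreover, every $H$ with $J(H)\le w/128$
satisfies
\begin{equation}\label{eq:nofar}
S(\rho\|\gamma_H)\ge\frac{n}{64w^2},\qquad
\frac12\|\rho-\gamma_H\|_1\ge1-\frac{Kw^3}{\sqrt n}.
\end{equation}
\end{theorem}

Take $w\approx L^{1/4}$. The constants in Eq.~\eqref{eq:nocmi} stay fixed,
while the trace distance tends to one. A quasi-local Hamiltonian with
$\sum_{X\ni i}\|h_X\|e^{\diam X/r}\le J_0$ and $r\ge1$ has
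$J(H)=O(r^{2D}J_0)$. The theorem therefore covers all such Hamiltonians with
$r$ and $J_0$ polylogarithmic in $n$. It also covers few-body Hamiltonians with
bounded energy per site and arbitrary geometry. This answers the question of
Refs.~\cite{KB,NK} in the negative for every $D\ge2$.

\subsection{The decay rate that implies thermality}

Positivity does suffice if the CMI decays fast enough. Let $N_\ell(i)$ be the
ball of radius $\ell$ around site $i$, and put
\[
\eps_\ell=\max_i\,
I\big(i:\Lambda\setminus N_\ell(i)\,\big|\,N_\ell(i)\setminus i\big)_\rho,
\qquad \ell\ge1 .
\]

\begin{theorem}\label{thm:volume}
Consider the lattice in dimension $D$.
\begin{itemize}
\item[(i)] Every $\lambda$-positive state equals $\gamma_H$ for some
$H=\sum_i\sum_{\ell\ge1}h_{i,\ell}$, with $h_{i,\ell}$ supported on $N_\ell(i)$
and
\[
\|h_{i,1}\|\le2\cdot3^D\log(1/\lambda),\qquad
\|h_{i,\ell+1}\|\le4\lambda^{-(2\ell+3)^D}\sqrt{\eps_\ell}.
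\]
Hence, if $\eps_\ell=O(\lambda^{\kappa\ell^D})$ with $\kappa>2^{D+1}$, then
$\|h_{i,\ell}\|=O(e^{-c\ell^D})$ for some $c>0$, uniformly in $n$.
\item[(ii)] Let $D\ge2$, $0<\lambda\le1/8$ and $\kappa=3^{-D}/12$, and let $L$
be divisible by $3$. There is a $\lambda$-positive state of qubits with
$I(A:C|B)\le6\lambda^{\kappa R^D}$ for every partition with
$R=\dist(A,C)\ge2$, such that every $H$ satisfies
\[
S(\rho\|\gamma_H)\ge\log2-6\lambda^{\kappa L^D}
-2\sum_{\diam X>L/3}\|h_X\| .
\]
\end{itemize}
\end{theorem}

For Hamiltonians with exponential tails, the last bound tends to $\log2$ as
$L\to\infty$. The threshold for the converse is thus a decay
$\lambda^{\Theta(\ell^D)}$, exponential in the \emph{volume} of the buffer.

\section{Gibbs Representations of Approximate Markov Networks}\label{sec:upper}

\subsection{Maximum entropy with bounded interactions}

The variational principle $\log\tr e^{-H}=\max_\sigma\{S(\sigma)-\tr\sigma H\}$
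can be written as
\begin{equation}\label{eq:var}
S(\rho\|\gamma_H)=\max_\sigma\big\{S(\sigma)-S(\rho)+\tr(\rho-\sigma)H\big\}.
\end{equation}
We also use Winter's continuity bound~\cite{Win}. If
$\frac12\|\rho_{AB}-\sigma_{AB}\|_1\le\delta\le1$, then
\begin{equation}\label{eq:afw}
|S(A|B)_\rho-S(A|B)_\sigma|\le2\delta\log\dim\mathcal H_A+g(\delta),
\end{equation}
where $g(\delta)=\log(1+\delta)+\delta\log(1+1/\delta)$.

The following lemma combines the maximum entropy argument of Ref.~\cite{KB}
with the Markov entropy decomposition of Poulin and Hastings~\cite{PH}. A
minimax step controls the norms.

\begin{lemma}\label{lem:seq}
Let $A_1,\dots,A_m$ partition $\Lambda$, let $P_j=A_1\cdots A_{j-1}$, and let
$B_j\subseteq P_j$. For every state $\rho$ and every $\eta>0$ there is
$H=\sum_jh_j$, with $h_j$ supported on $A_jB_j$, such that
\[
\|h_j\|\le J_j:=|A_j|\log d+\tfrac12\log(1+1/\eta),\qquad
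S(\rho\|\gamma_H)\le\sum_jI_j+m\eta .
\]
Here $I_j=I(A_j:P_j\setminus B_j|B_j)_\rho$.
\end{lemma}

\begin{proof}
The expression in Eq.~\eqref{eq:var} is affine in the $h_j$, and concave and
continuous in $\sigma$. The constraints $\|h_j\|\le J_j$ define a compact convex
set. The minimax theorem gives
\begin{equation}\label{eq:minimax}
\min_{\|h_j\|\le J_j}S(\rho\|\gamma_H)
=\max_\sigma\Big\{S(\sigma)-S(\rho)-\sum_jJ_jt_j\Big\},
\qquad t_j=\|\rho_{A_jB_j}-\sigma_{A_jB_j}\|_1 .
\end{equation}
By the chain rule and strong subadditivity,
\[
S(\sigma)\le\sum_jS(A_j|B_j)_\sigma,\qquad
S(\rho)=\sum_j\big[S(A_j|B_j)_\rho-I_j\big].
\]
The function $g$ is concave, and its tangent at $\eta$ gives
$g(\delta)\le\eta+\delta\log(1+1/\eta)$. Equation~\eqref{eq:afw} with
$\delta=t_j/2$ therefore yields
$S(A_j|B_j)_\sigma-S(A_j|B_j)_\rho\le J_jt_j+\eta$. Summing over $j$ and
inserting the result in Eq.~\eqref{eq:minimax} proves the claim.
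\end{proof}

\subsection{Proof of Theorem~\ref{thm:graph}(i)}

We order the bags as in the classical junction tree construction~\cite{Lau}.
Root the tree at $X_1$ and number the bags so that parents precede their
children. Let $B_j$ be the intersection of $X_j$ with its parent, with
$B_1=\emptyset$, and let $A_j=X_j\setminus B_j$. A vertex belongs to $A_j$
exactly when $X_j$ is the highest bag containing it. Hence the $A_j$ partition
$\Lambda$, and $B_j\subseteq P_j$.

Let $U_j$ be the union of the $A_k$ over the subtree rooted at $X_j$, and let
$V_j=\Lambda\setminus(U_jB_j)$. Vertices of $U_j$ occur only in bags of that
subtree, and vertices of $V_j$ only in bags outside it. No edge therefore joins
$U_j$ to $V_j$. Since $A_j\subseteq U_j$ and $P_j\setminus B_j\subseteq V_j$,
\[
I_j\le I(U_j:V_j|B_j)_\rho\le\eps .
\]
Also $I_1=0$. Lemma~\ref{lem:seq} with $\eta=\eps/m$ completes the proof. \qed

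\subsection{Proof of Theorem~\ref{thm:rate}(i) and (ii)}

We cut the lattice into rooms, panels and ridges, following the geometry that
Bravyi, Poulin and Terhal used for codes~\cite{BPT}. Let $p=r-\ell$, so that
$p\ge4\ell$ and $p\ge4r/5$. Divide the positive integers into consecutive
periods of length $p$. Call the last $3\ell$ integers of each period a
\emph{band}, and call the middle $\ell$ integers of each band \emph{marked}. At
most $3\ell L/p$ elements of $\{1,\dots,L\}$ lie in bands.

Let $W$ be the set of sites with a marked coordinate. Let $W_2\subseteq W$, the
set of ridge sites, consist of those with at least two coordinates in bands.
Then
\begin{equation}\label{eq:walls}
2|W|\le\frac{6D\ell}{p}\,n\le\frac{8D\ell}{r}\,n,\qquad
2|W_2|\le D(D-1)\frac{9\ell^2}{p^2}\,n\le15D(D-1)\frac{\ell^2}{r^2}\,n .
\end{equation}
The set $\Lambda\setminus W$ is a union of boxes, the \emph{rooms}, of side at
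most $p-\ell$. Distinct rooms are more than $\ell$ apart.

For (i), apply Lemma~\ref{lem:seq} in the following order. First take the sites
of $W$ one at a time, with $B_j=\emptyset$. Each has $I_j\le2\log d$. Then take
the rooms, with $B_j$ the set of sites outside the room and within distance
$\ell$ of it. This set lies in $W$. Moreover, $\diam(A_jB_j)<r$ and
$I_j\le I(A_j:\Lambda\setminus A_jB_j|B_j)\le\eps$. Letting $\eta\to0$ gives
$\Delta_r\le2|W|\log d+n\eps$.

For (ii), observe that $W\setminus W_2$ is a union of boxes, the \emph{panels},
of diameter less than $r$. A panel is the product of a maximal run of marked
values in one coordinate and maximal runs of non-band values in the others. Any
two distinct runs of these kinds are more than $\ell$ apart, so the same holds
for distinct panels. Take the panels first, with $B_j=\emptyset$. Clustering
gives $I_j\le\eps$ for each of them. Then take the sites of $W_2$ one at a
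time, and finally the rooms as before. This gives
$\Delta_r\le2|W_2|\log d+n\eps$. Both claims now follow from
Eq.~\eqref{eq:walls}. \qed

\subsection{Proof of Theorem~\ref{thm:volume}(i)}

We first turn a bound on the CMI into a bound in operator norm. We then
assemble a Hamiltonian from conditional logarithms, in the spirit of the
classical constructions of Sullivan and Kozlov~\cite{Sul,Koz}.

Suppose that $\omega_{ABC}$ and its marginals are at least $\mu\Id$, and let
$\tau=\exp(\log\omega_{AB}+\log\omega_{BC}-\log\omega_B)$. Lieb's triple matrix
inequality gives $\tr\tau\le1$. As observed by Carlen and Lieb~\cite{CL},
\[
I(A:C|B)_\omega=S(\omega\|\tau)\ge-2\log\tr\sqrt\omega\sqrt\tau
\ge\|\sqrt\omega-\sqrt\tau\|_2^2 .
\]
Since $\log\tau\ge2\log\mu$, both $\sqrt\omega$ and $\sqrt\tau$ are at least
$\mu\Id$. For operators $Y,Y'\ge\mu\Id$, the resolvent formula for the
logarithm gives $\|\log Y-\log Y'\|\le\|Y-Y'\|/\mu$. Hence
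\begin{equation}\label{eq:opcmi}
\|\log\omega-\log\tau\|\le2\mu^{-1}\sqrt{I(A:C|B)_\omega}.
\end{equation}

Put $G_{i,\ell}=\log\rho_{N_\ell(i)}-\log\rho_{N_\ell(i)\setminus i}$ for
$\ell\ge1$, and $G_{i,0}=0$. Positivity gives
$\|G_{i,1}\|\le3^D\log(1/\lambda)$. For $\ell\ge1$, apply
Eq.~\eqref{eq:opcmi} with $A=\{i\}$, $B=N_\ell(i)\setminus i$ and
$C=N_{\ell+1}(i)\setminus N_\ell(i)$. This gives
\[
\|G_{i,\ell+1}-G_{i,\ell}\|\le2\lambda^{-(2\ell+3)^D}\sqrt{\eps_\ell}.
\]

Number the sites, let $E_i(O)=d^{-1}\Id_i\otimes\tr_iO$, and define
\[
h_{i,\ell}=-E_1\cdots E_{i-1}(\mathrm{id}-E_i)(G_{i,\ell}-G_{i,\ell-1}).
\]
The maps $E_i$ increase neither norms nor supports, so these terms obey the
stated bounds. For $\ell\ge L$ we have
$G_{i,\ell}=\log\rho-\log\rho_{\Lambda\setminus i}$, and $\mathrm{id}-E_i$
annihilates the second term. Therefore
\[
\sum_{i,\ell}h_{i,\ell}=-\sum_iE_1\cdots E_{i-1}(\mathrm{id}-E_i)\log\rho
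=-\log\rho+E_1\cdots E_n\log\rho .
\]
The last term is a multiple of the identity, so $\rho=\gamma_H$. \qed

\section{Markov Networks Far from Gibbs States}\label{sec:lower}

All our lower bounds start from Eq.~\eqref{eq:var}. For any state $\sigma$ and
any $H$,
\begin{equation}\label{eq:witness}
S(\rho\|\gamma_H)\ge S(\sigma)-S(\rho)
-2\sum_{X:\ \rho_X\ne\sigma_X}\|h_X\| .
\end{equation}
We thus need a state $\rho$ with a constraint that its local marginals do not
reveal. Such constraints are familiar from topological order, where they are
usually detected by a nonzero CMI~\cite{KFM}. Our task is to hide one from the
CMI of \emph{every} partition of the system.

\subsection{Parity states on brambles}

A \emph{bramble} is a family of nonempty connected vertex sets $T_1,\dots,T_k$,
any two of which intersect or are joined by an edge. Assign a bit $b_j$ to each
$T_j$, and let each vertex store the bits of the sets that contain it. The
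\emph{parity state} $\rho$ is obtained by drawing the bits uniformly subject to
$b_1+\dots+b_k=0\pmod2$. Let $\sigma$ be the state obtained without this
constraint.

\begin{lemma}\label{lem:bramble}
The parity state is an exact Markov network, and $S(\sigma)-S(\rho)=\log2$. If
$X$ is disjoint from some $T_j$, then $\rho_X=\sigma_X$.
\end{lemma}

\begin{proof}
Consider a partition with no edge between $A$ and $C$. A set $T_j$ that avoids
$B$ is connected, so it lies inside $A$ or inside $C$. The bramble cannot have
one member of each kind. By symmetry, suppose that none lies inside $C$. Then
every bit stored in $C$ is also stored in $B$, so $I(A:C|B)=0$.

The two entropies are $k\log2$ and $(k-1)\log2$. The last claim holds because
any $k-1$ of the bits are independent and uniform in both states.
\end{proof}

For example, divide a ring of at least six qubits into three arcs, each of
length at least two. The parity state is exactly Markov. Yet its relative
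entropy to any Gibbs state with terms on three consecutive sites is at least
$\log2$. The extra hypotheses in Theorem~2 of Ref.~\cite{KB} therefore cannot
simply be dropped, which settles another question raised there.

\subsection{Proof of Theorem~\ref{thm:graph}(ii) and (iii)}

Seymour and Thomas~\cite{ST} proved that every graph has a bramble such that
each set of at most $\tw(G)$ vertices is disjoint from one of its members.
Lemma~\ref{lem:bramble} and Eq.~\eqref{eq:witness} then give (ii).

For (iii) we use a layering of the graph, as in Ref.~\cite{DG}. Fix a vertex
$o$ and call $\dist(o,v)$ the depth of $v$. Declare two vertices of depth $i$
equivalent if they are joined by a path whose vertices all have depth at least
$i$. For a class of depth $i\ge1$, its neighbors of depth $i-1$ lie in a single
class, which we call its parent. Form a bag from each class together with these
neighbors.

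Every edge lies in one of these bags. A vertex occurs only in the bag of its
own class and in bags of children of that class. We thus have a tree
decomposition. The diameter of a bag exceeds that of its class by at most two.
Hence there are equivalent vertices $u,v$, of some depth $i$, with
$\dist(u,v)\ge\tl(G)-2$.

Let $T_1$ and $T_2$ be shortest paths from $o$ to $u$ and to $v$. Let $T_3$ be
a path from $u$ to $v$ at depth at least $i$. These three sets form a bramble.
Suppose that a set of diameter at most $r$ contains points $x_j\in T_j$ for
$j=1,2,3$. Then $x_1$ and $x_2$ have depth at least $i-r$, so
$\dist(u,x_1)\le r$ and $\dist(x_2,v)\le r$. It follows that
$\dist(u,v)\le3r$, which is impossible when $3r<\tl(G)-2$.

Lemma~\ref{lem:bramble} and Eq.~\eqref{eq:witness} give $\Delta_r\ge\log2$ for
such $r$. The case $r=0$ shows that no vertex stores more than two bits, so
$d=4$ suffices. \qed

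\subsection{States from the triangular color code}

Parity states have long-range correlations. To remove them we use the
triangular color code on the hexagonal lattice~\cite{BMD,LAR}. Let $w=2t+1$
with $t\ge1$, and consider the triangle
\[
\{(a,b)\in\mathbb Z^2:\ a,b\ge0,\ a+b\le3t\}.
\]
Points with $a-b\not\equiv1\pmod3$ carry a bit, and we call their union a
\emph{patch}. Each remaining point defines a \emph{face}, consisting of its
neighbors in the triangle in the directions $\pm(1,0),\pm(0,1),\pm(1,-1)$. A
face has at most six sites and diameter at most two. Each site lies in at most
three faces. Let $\cC$ be the binary code spanned by the faces.

We use the standard parameters of this code. A patch has $(3w^2+1)/4$ sites,
which is an odd number. All words of $\cC$ have even weight, and
$\cC^\perp=\cC\cup(\cC+\mathbf1)$, where $\mathbf1$ is the all-ones word. The
elements of $\cC+\mathbf1$, which we call \emph{odd words}, have weight at
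least $w$. The sites on each side of the triangle form an odd word. Since
$(\mathbf1+c)\cdot(\mathbf1+c')=1$ for $c,c'\in\cC$, any two odd words
intersect. This property plays the role of the bramble condition.

Let $\pi$ and $\pi'$ be the uniform distributions on $\cC$ and $\cC^\perp$. Let
$\psi$ be the pure state proportional to $\sum_{c\in\cC}|c\rangle$. Its
stabilizer group is $\{\mathsf X^u\mathsf Z^v:u\in\cC,\ v\in\cC^\perp\}$, where
$\mathsf X,\mathsf Z$ are Pauli operators. Let $\psi'$ be the maximally mixed
state on the two-dimensional space stabilized by
$\{\mathsf X^u\mathsf Z^v:u,v\in\cC\}$.

\begin{lemma}\label{lem:color}
The states $\pi$ and $\psi$ are $(2,0)$-Markov and $(2,0)$-clustering. If
$|X|<w$ or $\diam X\le t$, then $\pi_X=\pi'_X$ and $\psi_X=\psi'_X$.
\end{lemma}

\begin{proof}
For a linear code $\cD$, let $\cD[X]$ denote its words supported in $X$. The
restrictions of the words of $\cD$ to $X$ form the orthogonal complement of
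$\cD^\perp[X]$ in $\mathbb F_2^X$. The marginal of a stabilizer state on $X$ is
$2^{-|X|}$ times the sum of the stabilizers supported in $X$.

Both equalities of marginals therefore hold if $\cC[X]=\cC^\perp[X]$, that is,
if $X$ supports no odd word. This is clear for $|X|<w$. A set meeting all three
sides of the triangle has diameter at least $3t/2$. So a set of diameter at
most $t$ misses a side, and cannot support an odd word either.

Now let $\dist(A,C)>2$, so that no face meets both $A$ and $C$. A sample of
$\pi$ is a sum of faces with independent uniform coefficients. Hence
$\pi_{AC}=\pi_A\otimes\pi_C$.

For $\psi$, take $u\in\cC^\perp[AC]$. Its parts $u_A$ and $u_C$ are separately
orthogonal to all faces. They are disjoint, so they are not both odd. In
particular, if $u\in\cC$, then both parts lie in $\cC$. The stabilizer group on
$AC$ is thus the product of those on $A$ and on $C$, and
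$\psi_{AC}=\psi_A\otimes\psi_C$. Purity then gives $I(A:C|B)_\psi=0$.

Finally, $S(X)_\pi=(|X|-\dim\cC^\perp[X])\log2$, so
\[
I(A:C|B)_\pi=\big(\dim\cC^\perp-\dim(\cC^\perp[AB]+\cC^\perp[BC])\big)\log2 .
\]
Every face lies in $AB$ or in $BC$. It remains to find an odd word in one of
these regions, which is an instance of the cleaning argument of Ref.~\cite{BT}.
If $A$ supports no odd word, then $\mathbf1_A$ is orthogonal to $\cC^\perp[A]$.
It is then the restriction of some $c\in\cC$, and $\mathbf1+c$ is an odd word
supported in $BC$.
\end{proof}

A patch fits in a square of side $2w$. Divide the lattice into $L^{D-2}$
parallel planes. For $2w\le L$ we can place
\begin{equation}\label{eq:count}
\lfloor L/2w\rfloor^2L^{D-2}\ge n/(16w^2)
\end{equation}
disjoint patches in these planes. Unused sites are set to $0$.

\subsection{Proof of Theorem~\ref{thm:rate}(iii)}

Entropy, mutual information and CMI are additive under tensor products, so we
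may combine independent copies of the states above.

For the first claim, place $\lfloor L/4r\rfloor^2$ disjoint squares of side
$4r$ in each plane. Each contains $r$ disjoint concentric square rings, of
sides $4r,4r-2,\dots,2r+2$. There are at least $n/(64r)$ rings in total. Divide
each ring into three arcs: its top row, the rest of its left column, and the
remainder. A set of diameter at most $r$ that meets the first two arcs meets
neither the bottom row nor the right column, so it misses the third arc. Put a
parity state on each ring and set the other sites to $0$.
Lemma~\ref{lem:bramble} and Eq.~\eqref{eq:witness} give
$\Delta_r\ge n\log2/(64r)\ge n/(100r)$.

For the second claim, take $t=r$, so that $w\le3r$, and put $\psi$ on each
patch. Compare this with the state that has $\psi'$ on each patch.
Lemma~\ref{lem:color} and Eqs.~\eqref{eq:witness} and \eqref{eq:count} give
$\Delta_r\ge n\log2/(144r^2)\ge n/(300r^2)$. \qed

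\subsection{Proof of Theorem~\ref{thm:no}}

Draw a configuration $c$ by sampling $\pi$ independently on each patch. Let $z$
consist of independent bits, one for each lattice site, equal to $1$ with
probability $q=10^{-6}$. Define $\rho$ as the law of $x=c+z$, with addition
modulo two. Define $\sigma$ in the same way, with $\pi'$ in place of $\pi$.

The noise makes $\rho$ $q$-positive. By Lemma~\ref{lem:color}, $\rho$ is
$(2,0)$-clustering, and $\rho_X=\sigma_X$ whenever $|X|<w$. It remains to bound
the CMI, the relative entropy and the trace distance.

We use a Peierls estimate of the kind familiar from error
correction~\cite{DKLP}. In this proof, two sites are adjacent if they share a
face. This graph has degree at most $15$, so a site belongs to at most
$(15e)^k$ connected sets of size $k$. Call a set \emph{heavy} for $z$ if $z=1$
on at least half of it. For every site $i$,
\begin{equation}\label{eq:peierls}
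\Pr[\,i\text{ lies in a heavy connected set of size }k\,]
\le(15e)^k\,2^kq^{k/2}\le10^{-k}.
\end{equation}

\medskip\noindent\emph{Step 1: the Markov length.}
Let $R=\dist(A,C)\ge4$. If $R>3t$, then no patch meets both $A$ and $C$, and
the CMI vanishes. Assume therefore that $R\le3t$. Put $s=\lfloor R/2\rfloor$
and $k=\lfloor R/4\rfloor$, so that $1\le k<w$.

Let $M\subseteq B$ consist of the sites at distance $s$ or $s+1$ from $A$. Let
$U$ be the set of nearer sites and $V$ the set of farther sites. Since
$\dist(U,V)>2$, Lemma~\ref{lem:color} shows that $c_U$ and $c_V$ are
independent given $c_M$. Hence $x_U$ and $x_V$ are independent given
$(x_M,z_M)$, which implies $I(x_A:x_C|x_Bz_M)=0$. Order the sites of $M$. The
chain rule gives
\begin{equation}\label{eq:chain}
I(x_A:x_C|x_B)\le I(z_M:x_C|x_B)=\sum_{i\in M}I(z_i:x_C|y_i),
\end{equation}
where $y_i$ consists of $x_B$ and the bits $z_j$ with $j\in M$, $j<i$.

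We bound each term by exchanging a cluster of disagreements between two
samples, an idea that goes back to van den Berg~\cite{vdB}. Fix $i$ and write
$y=y_i$. Let $(c',z')$ be a second sample of $(c,z)$, drawn independently
conditional on $y$. The joint law of the two samples is
\begin{equation}\label{eq:joint}
\Pr(c)\Pr(z)\Pr(c')\Pr(z')/\Pr(y)
\end{equation}
on pairs with the same $y$. Their disagreement on $B$ is
$u=(z+z')_B=(c+c')_B$. Let $\Gamma$ be the connected component of $i$ in the
support of $u$, with $\Gamma=\emptyset$ if $u_i=0$.

Every subset of $\Gamma$ is heavy for $z$ or for $z'$, and these two strings
have the same law. If $|\Gamma|\ge k$, then $\Gamma$ contains a connected set
of size $k$ through $i$. Equation~\eqref{eq:peierls} therefore gives
\[
\Pr[\,|\Gamma|\ge k\,]\le\delta:=2\cdot10^{-k}.
\]

Suppose that $|\Gamma|<k$. Every face meeting $\Gamma$ lies within distance
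$2(k-1)\le s-2$ of $i$. It is thus contained in $B$, because
$\dist(i,AC)\ge s-1$. Such a face has even overlap with $c+c'$, and this whole
overlap belongs to $\Gamma$. So $\mathbf1_\Gamma$ is orthogonal to all faces.
Since $|\Gamma|<w$, it is a word of $\cC$.

Now add $\mathbf1_\Gamma$ to each of $c,z,c',z'$. This leaves $x$, $c'+z'$ and
$u$ unchanged. It also leaves $y$ unchanged, since $u$ vanishes at the sites
whose noise is recorded in $y$. On $\Gamma$ it exchanges $z$ with $z'$, so it
preserves the weight~\eqref{eq:joint}. We have obtained a measure-preserving
involution of the event $|\Gamma|<k$ that fixes $(y,x_C)$ and exchanges $z_i$
with $z'_i$.

The laws of $(z_i,y,x_C)$ and $(z'_i,y,x_C)$ are therefore within total
variation distance $\delta$. By construction, $S(z'_i|y\,x_C)=S(z_i|y)$.
Equation~\eqref{eq:afw} and the bound $g(\delta)\le\delta+\sqrt\delta$ give
\[
I(z_i:x_C|y)=S(z'_i|y\,x_C)-S(z_i|y\,x_C)\le4\sqrt\delta\le6e^{-k}.
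\]
Each site of $M$ is within distance $s+1$ of $\partial A$, so
$|M|\le(R+3)^D|\partial A|$. Equation~\eqref{eq:chain} now yields
\[
I(A:C|B)_\rho\le6(R+3)^D|\partial A|\,e^{-\lfloor R/4\rfloor}
\le K|\partial A|\,e^{-R/5}.
\]
Exchanging the roles of $A$ and $C$ proves Eq.~\eqref{eq:nocmi}.

\medskip\noindent\emph{Step 2: the relative entropy.}
On one patch, $\sigma$ is the equal mixture of $\rho$ and its translate by
$\mathbf1$. The entropy difference on that patch is therefore
$\log2-S(b|x)_\sigma$, where $b$ is the parity of the weight of
$c\in\cC^\perp$.

To estimate $b$, choose $\hat z$ of least weight with $x+\hat z\in\cC^\perp$,
and output the parity of $x+\hat z$. Each connected component of $z+\hat z$ is
a word of $\cC^\perp$. Each is heavy for $z$, since otherwise adding it to
$\hat z$ would reduce the weight. An error requires an odd component, which has
at least $w$ sites. By Eq.~\eqref{eq:peierls}, the error probability is at most
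$w^2\sum_{j\ge w}10^{-j}\le0.01$. Fano's inequality gives $S(b|x)\le0.06$, so
each patch contributes at least $1/2$. By Eq.~\eqref{eq:count},
\[
S(\sigma)-S(\rho)\ge n/(32w^2).
\]
The bound on $\Delta^{(w-1)}$ follows from Eq.~\eqref{eq:witness}. So does the
first inequality in Eq.~\eqref{eq:nofar}, because
\[
2\sum_{|X|\ge w}\|h_X\|\le\frac{2}{w^3}\sum_X|X|^3\|h_X\|
\le\frac{2nJ(H)}{w^3}\le\frac{n}{64w^2}.
\]

\medskip\noindent\emph{Step 3: the trace distance.}
We first bound two variances in the state $\rho$. The covariance of $h_X$ and
$h_Y$ vanishes if $\dist(X,Y)>2$, and has modulus at most $\|h_X\|\|h_Y\|$
otherwise. Thus
\[
\operatorname{Var}_\rho(H)\le5^DJ(H)\sum_X|X|\|h_X\|\le5^DnJ(H)^2 .
\]
The state $\rho$ is a product over blocks of at most $w^2$ sites. On a block of
$N$ sites, every probability is at least $q^N$. Hence
$\operatorname{Var}_\rho(\log\rho)\le nw^2\log^2(1/q)$. Both variances are at
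most $v=K'nw^2$, with $K'$ depending only on $D$.

Put $a=n/(192w^2)$. Let $P$ be the spectral projector for
$-\log\rho\le S(\rho)+a$, and let $Q$ be the spectral projector for
$-\log\gamma_H\ge S(\rho)+2a$. By Step~2, the mean of $-\log\gamma_H$ in $\rho$
is at least $S(\rho)+3a$. Chebyshev's inequality therefore bounds both
$\tr\rho(\Id-P)$ and $\tr\rho(\Id-Q)$ by $v/a^2$. Writing
$\Id-PQ=(\Id-P)+P(\Id-Q)$, we obtain
\[
\tr\rho\,QPQ=\|PQ\sqrt\rho\|_2^2\ge1-4\sqrt v/a .
\]
On the other hand, $\tr P\le e^{S(\rho)+a}$ and
$\|Q\gamma_HQ\|\le e^{-S(\rho)-2a}$, so
$\tr\gamma_HQPQ\le e^{-a}\le1/a$. Since $0\le QPQ\le\Id$,
\[
\tfrac12\|\rho-\gamma_H\|_1\ge1-\frac{4\sqrt v+1}{a}
\ge1-\frac{Kw^3}{\sqrt n}
\]
for a suitable $K$ depending only on $D$. \qed

\subsection{Proof of Theorem~\ref{thm:volume}(ii)}

We thicken the ring example and add noise. Divide the lattice into a $3\times3$
array of equal cells according to the first two coordinates. Let $T_1$ be the
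top row of cells, $T_2$ the other two cells of the left column, and $T_3$ the
three remaining outer cells. These sets form a bramble. No set of diameter at
most $L/3$ meets all three.

Take the two states of Lemma~\ref{lem:bramble}, with the central cell set to
$0$, and flip every bit independently with probability $\lambda$. Call the
resulting states $\rho$ and $\sigma$, and denote a configuration by $x$. Both
states are $\lambda$-positive, and they agree on all sets of diameter at most
$L/3$.

A majority vote over $Y\subseteq T_j$ fails to return $b_j$ with probability at
most $(4\lambda)^{|Y|/2}\le\lambda^{|Y|/6}$. The binary entropy of $p$ is at
most $2\sqrt p$. Fano's inequality therefore gives, in either state,
\begin{equation}\label{eq:majority}
S(b_j|x_Y)\le2\lambda^{|Y|/12}.
\end{equation}
The state $\sigma$ is the equal mixture of $\rho$ and its translate by
$\mathbf1_{T_1}$. Since $|T_j|\ge(L/3)^D$,
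\[
S(\sigma)-S(\rho)=\log2-S(b_1+b_2+b_3|x)_\sigma\ge\log2-6\lambda^{\kappa L^D}.
\]
Equation~\eqref{eq:witness} gives the stated bound on the relative entropy.

To bound the CMI, let $M$ be the set of sites at distance exactly
$s=\lfloor R/2\rfloor$ from $A$. This set separates $A$ from $C$. Let
$\mathcal J$ be the set of indices $j$ for which $T_j$ meets $M$. The proof of
Lemma~\ref{lem:bramble} shows that $b_{\mathcal J}$ determines the noiseless
configuration on $A$ or the one on $C$. Hence
$I(x_A:x_C|x_Bb_{\mathcal J})=0$, and
\[
I(A:C|B)_\rho\le\sum_{j\in\mathcal J}S(b_j|x_B).
\]
For each $j\in\mathcal J$, choose a site of $T_j\cap M$. Inside its cell, this
site lies in a cube of side $\min(s,L/3)\ge R/3$. The site is at distance at
least $s$ from both $A$ and $C$, so the cube lies in $B$. By
Eq.~\eqref{eq:majority}, each of the at most three terms is bounded by
$2\lambda^{\kappa R^D}$. \qed

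\section{Consequences and Open Questions in Higher Dimensions}

Together with Ref.~\cite{NK}, these results describe how the two classes of
states are related. Every short-range Gibbs state has finite Markov length. On
graphs of bounded tree-length, the converse holds with an error proportional to
the CMI. In dimension $D\ge2$ it holds at the level of relative entropy per
site, with an error that falls only polynomially in the range. A finite Markov
length alone therefore cannot certify that a state is close to a thermal one.

Three questions remain. First, Theorem~\ref{thm:volume} locates the critical
value of $\kappa$ only between $3^{-D}/12$ and $2^{D+1}$. Second, our examples
are not translation invariant, and we do not know whether that symmetry
improves the rates in Theorem~\ref{thm:rate}. Third, the hypothesis of
Theorem~\ref{thm:volume}(i) is much stronger than the decay proved for general
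Gibbs states. It would be useful to find an operational screening condition
that all of them satisfy and that also implies thermality. By
Theorem~\ref{thm:no}, such a condition must go beyond positivity, clustering
and exponential decay of the CMI.

\end{document}
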